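\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[equation]{Question}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Dk}{\mathfrak D}
\newcommand{\cf}{\mathfrak c}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title{The exact range for equivariant centers of disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek and Ghomi proved that a point can be selected continuously and equivariantly inside those $C^1$ submanifolds of a Riemannian manifold whose symmetry groups have contractible fixed point sets. We show that for the space of $k$-disks in a complete manifold of nonpositive or constant curvature this condition is also necessary, and we decide when it holds, in every dimension and codimension and for every closed group of isometries. In particular, $k$-disks in $\R^n$ have an isometry equivariant center if and only if $k\le 3$ or $n\le 4$. In arbitrary manifolds we extend the existence theorem to a class of noncontractible fixed point sets, and show that no other condition on their homotopy type alone is sufficient.
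\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The center of mass of a convex body lies in its interior, varies continuously, and commutes with isometries. Belegradek and Ghomi~\cite{BG20} asked for a point with these properties in every embedded $k$-disk. They constructed one for $k\le 3$ and in some $4$-manifolds, and found obstructions for $k\ge 6$. Here we settle the problem in Euclidean spaces, and more generally in complete manifolds of nonpositive or constant curvature.

Throughout, $M$ is a smooth connected Riemannian manifold and $G$ is a closed subgroup of its isometry group $\Iso(M)$. As in~\cite{BG20}, the compact connected $C^1$ submanifolds of $M$, possibly with boundary, form a space $\X(M)$, in which two submanifolds are close if they have $C^1$ close parametrizations. A \emph{center} on $X\subset\X(M)$ is a continuous choice of a point $\cf(D)$ in the relative interior $\Int(D)$ of each $D\in X$. It is \emph{$G$-equivariant} if $X$ is $G$-invariant and $\cf(gD)=g\cf(D)$ for all $g\in G$. In that case $\cf(D)$ belongs to the set $D^{G_D}$ of points of $D$ fixed by the stabilizer $G_D$ of $D$. The main theorem of~\cite{BG20} is the following:
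\begin{quote}
$(*)$ \emph{There is a $G$-equivariant center on the set of all $D\in\X(M)$ with contractible $D^{G_D}$, and one may require it to match a prescribed $G$-equivariant center on a closed subset of $\X(M)$.}
\end{quote}

Let $\Dk_k(M)\subset\X(M)$ consist of the $k$-disks, i.e., the submanifolds homeomorphic to the closed ball of dimension exactly $k$. For an isometry $g$ let $\dim M^g$ be the largest dimension of a component of its fixed point set. Put
\[
\kappa(M,G)=\begin{cases}
3 & \text{if $\dim M^g\ge 4$ for some involution $g\in G$,}\\
\infty & \text{if $\dim M^g\le 3$ for all $g\in G$ of prime order,}\\
4 & \text{otherwise.}
\end{cases}
\]
Our main result turns $(*)$ into an explicit necessary and sufficient condition.

\begin{thm}\label{thm: main}
Let $M$ be complete, of nonpositive or of constant sectional curvature, and let $0\le k\le\dim M$. The following are equivalent:
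\begin{itemize}
\item[\textup{(a)}] $\Dk_k(M)$ admits a $G$-equivariant center;
\item[\textup{(b)}] $D^{G_D}$ is contractible for every $D\in\Dk_k(M)$;
\item[\textup{(c)}] $k\le\kappa(M,G)$.
\end{itemize}
Moreover, \textup{(a)} implies \textup{(c)} for every Riemannian manifold $M$.
\end{thm}

The implication (b)$\Rightarrow$(a) is $(*)$. For (a)$\Rightarrow$(c) we build a compact family of disks whose fixed point sets are acyclic $3$-manifolds in $\R^4$, and we show by a Borsuk--Ulam argument in a universal cover that no point can be chosen continuously in these $3$-manifolds. For (c)$\Rightarrow$(b) we reduce to simple groups and examine their representations.

A reflection of a simply connected space form fixes a hypersurface. A nontrivial orientation-preserving isometry fixes a set of codimension at least two, with equality for a half-turn. Hence we get:

\begin{cor}\label{cor: space forms}
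Let $M$ be $\R^n$, $S^n$, or the hyperbolic $n$-space, and let $k\le n$. Then $\Dk_k(M)$ admits an $\Iso(M)$-equivariant center if and only if $k\le 3$ or $n\le 4$. It admits a center equivariant under the orientation-preserving isometries if and only if $k\le 3$ or $n\le 5$.
\end{cor}

Existence for $k\le 3$ and for $n\le 4$ is due to~\cite{BG20}. The negative results there come from actions on disks without a fixed point. They need $k\ge 6$ and, in $\R^n$, an unspecified large $n$. By Theorem~\ref{thm: main}, equivariance under a single reflection is already impossible whenever $n\ge 5$ and $4\le k\le n$.

Without curvature assumptions contractibility is no longer necessary, and $(*)$ can be strengthened. By a \emph{rational homology $3$-ball} we mean a compact orientable $3$-manifold with the rational homology of a point.

\begin{thm}\label{thm: balls}
For any $M$ and $G$ there is a $G$-equivariant center on the space of all $D\in\X(M)$ such that $D^{G_D}$ is either contractible, or a rational homology $3$-ball lying in a $3$-dimensional component of $M^G$. It can be chosen to extend any $G$-equivariant center on a closed subset $Z$ of $\X(M)$ whose elements have contractible $D^{G_D}$.
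\end{thm}

This solves the existence problem on all manifolds for semifree actions, and for acyclic submanifolds when no symmetry is required:

\begin{cor}\label{cor: semifree}
Suppose that $G$ acts freely on $M\setminus M^G$, e.g., $G$ has prime order, and let $k\le\dim M$. Then $\Dk_k(M)$ admits a $G$-equivariant center if and only if $k\le\kappa(M,G)$.
\end{cor}

\begin{cor}\label{cor: acyclic}
The space of acyclic submanifolds $D\in\X(M)$ admits a center if and only if $\dim M\le 3$.
\end{cor}

One might hope that (a) is equivalent to (b), or else to (c), for all $M$ and $G$. Neither is true, even in dimension $4$, where (c) always holds.

\begin{prop}\label{prop: S4}
There is a Riemannian manifold $S$ diffeomorphic to $S^4$, with commuting isometric involutions $r$ and $\sigma$, such that for $k=4$ condition \textup{(a)} fails for $G=\langle r,\sigma\rangle$, while for $G=\langle r\rangle$ condition \textup{(a)} holds and \textup{(b)} fails.
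\end{prop}

Theorem~\ref{thm: balls} uses the position of $D^{G_D}$ in $M$. No extension of $(*)$ can be phrased in terms of the homotopy type of $D^{G_D}$ only:

\begin{thm}\label{thm: types}
For every nonempty noncontractible finite complex $K$ there are $n$ and a finite group $G\le O(n)$ such that the space of $D\in\X(\R^n)$ with $D^{G_D}$ homotopy equivalent to $K$ has no $G$-equivariant center.
\end{thm}

Centers are continuous selections of multivalued maps with nonconvex values; see~\cite{RS98} for the general theory and~\cite{Pix76} for the case of arcs. Belegradek and Ghomi later extended $(*)$ to Jordan domains in surfaces with the $C^0$ topology~\cite{BG23}, and we know of no other earlier work on the cases left open in~\cite{BG20}. Individual disks with acyclic noncontractible fixed point sets were obtained in~\cite[Appendix A]{BG20} by doubling a Mazur manifold. We start from that idea and from Mazur's handle cancellation~\cite{Maz61}. To control fundamental groups we use the knots of Myers~\cite{Mye93}; for related constructions of symmetric hyperbolic homology spheres see~\cite{AKMR}. Our proof of (c)$\Rightarrow$(b) requires compact groups to act linearly on the universal cover, which leaves the following open.

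\begin{quest}
Are (a) and (c) equivalent when $M$ is a compact symmetric space?
\end{quest}

\section{Background on fixed point sets}\label{sec: background}

The spaces $\X(M)$ and $\X(M)/G$ are metrizable~\cite[Section 3]{BG20}. We collect the other facts that we use from that paper. Part (ii) rests on~\cite{KS92}.

\begin{lem}[{\cite[Lemmas 2.3, 4.1, 4.2, 4.5, 4.7 and Appendix A]{BG20}}]\label{lem: BG}
Let $H$ be a compact group of isometries that preserves $D\in\X(M)$.
\begin{itemize}
\item[\textup{(i)}] $D^H$ is a compact $C^1$ submanifold with boundary $D^H\cap\partial D$.
\item[\textup{(ii)}] If $D$ is a disk of dimension $\le 3$, then so is $D^H$.
\item[\textup{(iii)}] If $D$ is a $4$-disk, then either $D^H$ is a disk, or $H$ acts on $D$ through a quotient of order two and $D^H$ is an acyclic $3$-manifold.
\item[\textup{(iv)}] If $D_i\to D$, then there are $g_i\to 1$ in $G$ with $G_{g_iD_i}\le G_D$ for large $i$. If $D^{G_D}$ and all $D_i^{G_{D_i}}$ are connected and of the same dimension, then $D_i^{G_{D_i}}\to D^{G_D}$ in $\X(M)$.
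\item[\textup{(v)}] The pairs $(F,x)$ with $x\in F\in\X(M)$ form a locally trivial bundle over $\X(M)$.
\end{itemize}
\end{lem}

By duality, the boundary of a rational homology $3$-ball is a $2$-sphere. Such a manifold is contractible if it is simply connected.

\begin{lem}\label{lem: Smith}
Let $g$ be an isometry of prime order $p$ that preserves a disk $D$, and suppose that $\dim M^g\le 3$. Then $D^g$ is a disk or a rational homology $3$-ball. If $M^g$ smoothly embeds in $S^3$, then $D^g$ is a disk.
\end{lem}
\begin{proof}
By Smith theory~\cite[Chapter III]{Bre72} the manifold $D^g$ is $\Z_p$-acyclic, and hence rationally acyclic. It is orientable: for $p=2$ because $H^1(D^g;\Z_2)=0$, and for odd $p$ because $g$ induces a complex structure on its normal bundle in $D$. This gives the first claim, and the second follows from the Schoenflies theorem~\cite{Bro60}.
\end{proof}

\section{A family of disks without a center}\label{sec: family}

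Let $\sigma=\operatorname{diag}(-1,-1,-1,-1,1)\in SO(5)$ and $e=(0,0,0,0,1)$. The fixed points of $\sigma$ on $S^4=\partial D^5$ are $\pm e$.

We use three results on $3$-manifolds. First, every knot in the interior of a compact connected orientable $3$-manifold without spherical boundary components is homotopic to a knot whose exterior is irreducible, has incompressible boundary, and contains no essential annulus or torus~\cite[Theorem 1.1]{Mye93}. Second, the interior of a compact orientable irreducible atoroidal $3$-manifold $Y$, which is bounded by a nonempty union of tori and is not Seifert fibered, is hyperbolic of finite volume~\cite{Thu82}. Third, as the slopes on all cusps go to infinity, the Dehn fillings of $Y$ are eventually hyperbolic, and their volumes converge to that of $Y$ from strictly below~\cite[Chapter E]{BP92}.

\begin{lem}\label{lem: C}
There is a smooth compact $\sigma$-invariant hypersurface $C\subset D^5$, meeting $S^4$ transversely in $\Sigma=\partial C$, with the following properties.
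\begin{itemize}
\item[\textup{(i)}] After rounding corners, $C\times[-1,1]$ is diffeomorphic to $D^5$. In particular, $\Sigma$ is a homology $3$-sphere.
\item[\textup{(ii)}] $(\Sigma,\sigma)$ is an equivariant connected sum of closed hyperbolic $3$-manifolds $\Sigma_1$, $\Sigma_2$ with nonisomorphic fundamental groups, each carrying a smooth involution with exactly two fixed points.
\end{itemize}
\end{lem}
\begin{proof}
Let $B^4\subset D^5$ be the disk on which the fourth coordinate vanishes. Stereographic projection from $e$ identifies $\partial B^4$ with $\R^3\cup\{\infty\}$, where $\sigma(x)=-x$. Attach to the closed upper half-space (including $\infty$) an unknotted $1$-handle $T$ lying in the lower half-space, with $T\cap\sigma T=\emptyset$, and drill out $\sigma T$. After equivariant smoothing this gives a connected region $Q$ such that $\partial B^4=Q\cup\sigma Q$ and $Q\cap\sigma Q=\partial Q$ is a surface of genus two.

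Attach an orientable $4$-dimensional $1$-handle to $B^4$ in $\Int(Q)$. This changes $Q$ to $Q'=Q\,\#\,(S^1\times S^2)$. Let $J\subset\Int(Q')$ be a circle that crosses the belt sphere once. By Myers' theorem, $J$ is homotopic in $Q'$ to a knot $J'$ whose exterior $E\subset Q'$ has the properties listed above. Attach a $2$-handle along $J'$ with framing $j\in\Z$, and attach the $\sigma$-images of both handles in $\sigma Q$. The resulting manifold $C_j$ has an involution, which fixes only $0$ and $\infty$ on $\partial C_j$.

The manifold $\partial C_j$ is a Dehn filling of $Y=E\cup_{\partial Q}\sigma E$. The surface $\partial Q$ is incompressible on both sides, so $Y$ is irreducible. Since the two halves have no essential annuli, every incompressible torus in $Y$ can be isotoped off $\partial Q$, and is therefore boundary parallel. Also $Y$ is not Seifert fibered, since it has nonempty boundary and contains a closed incompressible surface of genus two. Thus $Y$ is hyperbolic. So for large $j$ the manifolds $\partial C_j$ are hyperbolic, and their volumes take infinitely many values. By Mostow rigidity we can pick $j_1$, $j_2$ so that the hyperbolic manifolds $\Sigma_i=\partial C_{j_i}$ have nonisomorphic fundamental groups.

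The handles attached in $Q$, and the homotopy from $J$ to $J'$, involve only a slightly smaller compact copy of $Q$ inside $\Int(Q)$, which avoids $0$ and $\infty$. Dilations of $\R^3$ commute with $\sigma$. Use them to move this copy to a region $Q_1$ inside the unit sphere, and to a region $Q_2$ outside it. Let $C$ be $B^4$ with the handles of $C_{j_i}$ attached in $Q_i\cup\sigma Q_i$ for $i=1,2$. The unit sphere exhibits $\partial C$ as the sum in (ii).

Let $\sigma$ act on $C\times[-1,1]$ by $(c,t)\mapsto(\sigma c,-t)$. This manifold is obtained from $B^4\times[-1,1]$ by attaching a $1$-handle and a $2$-handle in each of the four disjoint regions $Q_i\times[-1,1]$ and $\sigma Q_i\times[-1,1]$. Homotopic circles in a $4$-manifold are isotopic, so the attaching circle of each $2$-handle is isotopic, within its surgered region, to a copy of $J\times\{0\}$. Hence each pair of handles cancels, by a diffeomorphism that is the identity away from that pair and its region. Cancel the pairs over $Q_1$ and $Q_2$, and use the $\sigma$-conjugate diffeomorphisms for the other two. After rounding corners we get equivariant diffeomorphisms
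\[
C\times[-1,1]\cong B^4\times[-1,1]\cong D^5 .
\]
The image of $C\times\{0\}$ is the required hypersurface.
\end{proof}

Set $P=\{\rho\in SO(5):\rho e\in\Sigma\}$. The map $\rho\mapsto\rho e$ makes $P$ a principal $SO(4)$-bundle over $\Sigma$. It is trivial because $\Sigma$ misses a point of $S^4$. The next lemma is the source of our obstruction.

\begin{lem}\label{lem: no map}
There is no continuous map $f\co P\to\Sigma$ such that $f(\sigma\rho)=\sigma f(\rho)$ and $f(\rho)\ne\rho e$ for all $\rho\in P$.
\end{lem}
\begin{proof}
Let $q\co\widetilde\Sigma\to\Sigma$ be the universal cover. Its deck group $\pi=\pi_1(\Sigma_1)*\pi_1(\Sigma_2)$ is torsion free. Cut $\widetilde\Sigma$ along the preimage of the connected sum sphere. The resulting \emph{pieces} are the vertices of a tree. A piece has type $i$ if it covers the punctured $\Sigma_i$. The stabilizers in $\pi$ of the pieces of type $i$ are the conjugates of $\pi_1(\Sigma_i)$, and distinct pieces have distinct stabilizers. Let $x_i$ be the fixed point of $\sigma$ in the punctured $\Sigma_i$, so that $\{x_1,x_2\}=\{\pm e\}$.

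Suppose that $f$ exists. The group $\Gamma$ of all lifts of $1$ and $\sigma$ to $\widetilde\Sigma$ acts diagonally on
\[
\widetilde P=\{(z,\rho)\in\widetilde\Sigma\times P: q(z)=\rho e\}\cong\widetilde\Sigma\times SO(4).
\]
This space is connected and has finite fundamental group, so $f$ lifts to $\tilde f\co\widetilde P\to\widetilde\Sigma$. By uniqueness of lifts there is a homomorphism $\phi\co\Gamma\to\Gamma$ such that $\tilde f\gamma=\phi(\gamma)\tilde f$, and $\phi(\gamma)$ covers the same map of $\Sigma$ as $\gamma$.

Let $s$ be a section of $P\to\Sigma$. The self-map $fs$ of $\Sigma$ induces $\phi|_\pi$ on the fundamental group, up to conjugation. It has no fixed point, so it has degree one by the Lefschetz theorem, and therefore $\phi(\pi)=\pi$. The group $\pi$ is finitely generated and residually finite, hence Hopfian. So $\phi|_\pi$ is an automorphism. The two free factors of $\pi$ are freely indecomposable, noncyclic and nonisomorphic. By the Kurosh subgroup theorem, $\phi$ takes each conjugate of $\pi_1(\Sigma_1)$ to a conjugate of $\pi_1(\Sigma_1)$.

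Pick $\tilde x_1\in q^{-1}(x_1)$, let $a\in\Gamma$ be the lift of $\sigma$ that fixes $\tilde x_1$, and set $b=\phi(a)$. Both $a$ and $b$ are involutions covering $\sigma$. Since $a$ preserves a piece of type $1$, it normalizes a conjugate of $\pi_1(\Sigma_1)$. Hence so does $b$, and thus $b$ preserves a piece $X_1$ of type $1$.

We claim that $b$ fixes no point over $x_2$. Otherwise $b$ preserves the piece $X_2$ containing that point. Then $b$ fixes the path from $X_2$ to $X_1$ in the tree, so it preserves a boundary sphere of $X_2$. Fill the boundary spheres of $X_2$ with balls to recover $\widetilde\Sigma_2\cong\R^3$. Now $b|_{X_2}$ extends to an involution of $\R^3$ covering that of $\Sigma_2$. Its fixed point set is discrete, and contains both the given point and the center of a ball. This is impossible, because by Smith theory the fixed point set is connected.

Thus $b$ acts freely on the connected noncompact $3$-manifold $\Omega=\widetilde\Sigma\setminus q^{-1}(x_1)$. Choose $\rho_0\in P$ with $\rho_0e=x_1$. The stabilizer $SO(4)$ of $x_1$ contains the group $S^3$ of unit quaternions, in which $\sigma=-1$. Since $f(\rho)\neq\rho e$, the map $u\mapsto\tilde f(\tilde x_1,u\rho_0)$ sends $S^3$ to $\Omega$, and it intertwines the antipodal map with $b$. So the class $w\in H^1(\Omega/b;\Z_2)$ of the double cover pulls back to the generator of $H^1(\R P^3;\Z_2)$. Hence $w^3\neq 0$, whereas $H^3(\Omega/b;\Z_2)=0$.
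\end{proof}

For $m\ge 1$ consider the unit sphere $S^{m+4}\subset\R^5\times\R^m$, on which $SO(5)\times O(m)$ acts, and set
\[
S=\{(x,w)\in S^{m+4}: x\in C\}.
\]
Since $C$ is transverse to $S^4$, this is a smooth closed hypersurface. It is invariant under $\sigma$ and $O(m)$, and $S\cap S^4=\Sigma$. It bounds $\{(x,w)\in C\times\R^m:|x|^2+|w|^2\le 1\}$, which is $C\times D^m$ with rounded corners. By Lemma~\ref{lem: C}(i) it follows that $S$ is diffeomorphic to $S^{m+3}$.

Fix a small $\varepsilon>0$. For $z\in\Sigma$ let $S_z$ be the result of removing from $S$ the open $\varepsilon$-ball of $S^{m+4}$ centered at $z$. The $S_z$ form a smooth family of $O(m)$-invariant $(m+3)$-disks, each transverse to the boundary of the removed ball. For $\rho\in P$ set
\[
D_\rho=\rho^{-1}(S_{\rho e}).
\]
All these disks lie in the complement of the $\varepsilon$-ball centered at $e$. We identify this complement $O(m)$-equivariantly with the closed unit ball of $\R^4\times\R^m$, by stereographic projection and scaling.

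\begin{prop}\label{prop: family}
The $D_\rho$ form a smooth compact family of $O(m)$-invariant $(m+3)$-disks in the unit ball of $\R^4\times\R^m$, each meeting the unit sphere transversely along its boundary. The sets $F_\rho=D_\rho\cap\R^4$ form a smooth family of acyclic $3$-manifolds. There is no continuous map $c\co\{D_\rho:\rho\in P\}\to\R^4$ with $c(D_\rho)\in F_\rho$ for all $\rho$.
\end{prop}
\begin{proof}
The manifold $\rho(F_\rho)$ is $\Sigma$ with a ball about $\rho e$ removed, so only the last claim needs proof. We have $\sigma S_z=S_{\sigma z}$, and hence $D_{\sigma\rho}=D_\rho$. If $c$ existed, then $f(\rho)=\rho(c(D_\rho))$ would contradict Lemma~\ref{lem: no map}.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

\begin{lem}\label{lem: necessity}
For any $M$ and $G$, if $\kappa(M,G)<k\le\dim M$, then $\Dk_k(M)$ has no $G$-equivariant center.
\end{lem}
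\begin{proof}
There are $g\in G$ of prime order and $x\in M^g$ such that $dg_x$ fixes a subspace $\R^4\subset T_xM$, and either $g$ is an involution and $k\ge 4$, or $g$ has odd order and $k\ge 5$. Set $m=1$ in the first case and $m=2$ in the second. Since $M$ is connected, $dg_x\neq 1$. So there is an invariant orthogonal splitting $T_xM=\R^4\oplus\R^m\oplus U$ such that $dg_x$ fixes no nonzero vector of $\R^m$.

Let $d=k-m-3$, so that $0\le d\le\dim U+1$. The irreducible summands of $U$ have dimension at most two, so $U$ has an invariant subspace $U'$ of dimension $d$ or $d-1$. For $y\in D_\rho$ let $L_y=0$ if $\dim U'=d$, and otherwise let $L_y$ be the normal line to $D_\rho$ at $y$ in $\R^4\oplus\R^m$. For small $\delta>0$ the sets
\[
D'_\rho=\big\{y+\nu+u:\ y\in D_\rho,\ \nu\in L_y,\ u\in U',\ |\nu|^2+|u|^2\le\delta(1-|y|^2)\big\}
\]
form a smooth family of $dg_x$-invariant $k$-disks; each is $D_\rho\times D^d$ with rounded corners. The disk $D'_\rho$ and its equivariant projection $y+\nu+u\mapsto y$ depend only on the set $D_\rho$. Scale the disks down and embed them in $M$ by $\exp_x$. A $G$-equivariant center of each image is fixed by $g$, so it projects to a point of $F_\rho$ that depends continuously on $D_\rho$. This contradicts Proposition~\ref{prop: family}.
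\end{proof}

\begin{lem}\label{lem: linear}
Let $M$ be a Euclidean space $V$ or its unit sphere, and let $H$ be a closed subgroup of $O(V)$ that preserves a $k$-disk $D\subset M$. If $k\le\kappa(M,H)$, then $D^H$ is a disk.
\end{lem}
\begin{proof}
For $k\le 3$ this is Lemma~\ref{lem: BG}(ii). Note that $M^g$ embeds in $S^3$ whenever $g\in H$ and $\dim M^g\le 3$.

Let $k=4$. By Lemma~\ref{lem: BG}(iii) we may assume that the kernel of the action of $H$ on $D$ has index two. As $\kappa(M,H)\ge 4$, this kernel contains no involution, so it is finite of odd order. Hence $D^H=D^g$ for an involution $g\in H$, and Lemma~\ref{lem: Smith} applies.

Let $k\ge 5$, so that $\kappa(M,H)=\infty$. We show that every nontrivial closed subgroup of $H$ has as its fixed point set in $D$ a disk of dimension $\le 3$. Suppose not. Closed subgroups satisfy the descending chain condition, so we may replace $H$ by a minimal counterexample. If $H$ had a nontrivial proper closed normal subgroup $L$, then $D^H=(D^L)^H$ would be a disk of dimension $\le 3$ by Lemma~\ref{lem: BG}(ii). By Lemma~\ref{lem: Smith} the order of $H$ is not prime. So $H$ is a nonabelian finite simple group, or a connected simple group with trivial center.

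Let $V_0$ be the orthogonal complement of $V^H$. The closed subgroup generated by any $g\neq 1$ contains an element of prime order, so $\dim V_0^g\le 4$. By Lemma~\ref{lem: simple} there is a proper closed subgroup $L$ with $V_0^L=0$. It is nontrivial because $V_0\neq 0$. Thus $V^L=V^H$ and $D^H=D^L$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
In view of $(*)$ and Lemma~\ref{lem: necessity} it remains to prove (c)$\Rightarrow$(b). Lift $D\in\Dk_k(M)$ to a disk $\widetilde D$ in the universal cover $\widetilde M$. Each element of $G_D$ has a unique lift that preserves $\widetilde D$. These lifts form a compact group $H\cong G_D$, with $\widetilde D^H\cong D^{G_D}$ and $\kappa(\widetilde M,H)\ge\kappa(M,G)$. If the curvature is a positive constant, then $H$ acts orthogonally on a sphere. If it is nonpositive, then $H$ fixes a point by Cartan's theorem, and the exponential map at that point conjugates the action to an orthogonal one. Now apply Lemma~\ref{lem: linear}.
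\end{proof}

\begin{rmk}
On any closed $M$ the equivalences of Theorem~\ref{thm: main} hold for the space of $k$-disks of diameter less than $\varepsilon$, provided $\varepsilon$ is small. Indeed, the disks in Lemma~\ref{lem: necessity} can be made arbitrarily small. Conversely, if $D$ is small, then $G_D$ fixes the Riemannian center of mass~\cite{Kar77} of an orbit in $D$, and Lemma~\ref{lem: linear} applies in normal coordinates at that point.
\end{rmk}

\section{Proof of Theorem~\ref{thm: balls}}\label{sec: balls}

The idea is to invert the Gauss map of the boundary up to homotopy.

\begin{lem}\label{lem: Gauss}
For any connected Riemannian $3$-manifold $N$, the space $\mathcal B\subset\X(N)$ of noncontractible rational homology $3$-balls admits a center.
\end{lem}
\begin{proof}
Suppose first that $N$ is orientable. Then $N$ is parallelizable, and we fix an orthonormal framing. For $F\in\mathcal B$ the outward unit normal becomes a map $\nu_F\co\partial F\to S^2$. By the Poincar\'e--Hopf theorem its degree is $\chi(F)=1$, so it is a homotopy equivalence.

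By Lemma~\ref{lem: BG}(v) the pairs $(F,x)$ with $x\in\partial F$ form a locally trivial bundle over $\mathcal B$, and $(F,x)\mapsto(F,\nu_F(x))$ maps it continuously to $\mathcal B\times S^2$. In a small local trivialization this map is close to a product map, so it is locally a fiber homotopy equivalence. Over a paracompact base such a map is a global fiber homotopy equivalence~\cite[Theorem 3.3]{Dol63}. A homotopy inverse, applied to a constant section, gives a continuous choice of $x(F)\in\partial F$. The inward normal geodesic from $x(F)$ lies in $\Int(F)$ for all times in an interval $(0,t_0]$, where $t_0$ can be chosen locally uniformly in $F$. A partition of unity gives a continuous choice of such a time, and hence a center.

If $N$ is not orientable, then $F\in\mathcal B$ has two disjoint lifts $F'$, $F''$ to the orientation cover $\widehat N$. Their boundaries are spheres, so
\[
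\pi_1(\widehat N)=\pi_1(F')*\pi_1(F'')*\pi_1\big(\widehat N\setminus(F'\cup F'')\big).
\]
Since $\pi_1(F)\neq 1$, the first two factors have different normal closures. These closures do not change under small deformations of $F'$ and $F''$. Fix a linear order on the set of normal subgroups of $\pi_1(\widehat N)$, and choose the lift whose normal closure comes first. This lift depends continuously on $F$, and we project its center to $N$.
\end{proof}

Let $N$ be the union of the $3$-dimensional components of $M^G$. If $N$ is empty, then Theorem~\ref{thm: balls} follows from $(*)$. So we assume that $N\ne\emptyset$, which makes $G$ compact. Let $A$ be the set of $D\in\X(M)$ such that $D^{G_D}$ is a noncontractible rational homology $3$-ball in $N$.

\begin{lem}\label{lem: closed}
The set $A$ is closed in $\X(M)$ and admits a $G$-equivariant center.
\end{lem}
\begin{proof}
Let $D_i\in A$ converge to $D\in\X(M)$. Set $F_i=D_i^{G_{D_i}}=D_i\cap N$ and $F=D^{G_D}$. Moving $D_i$ by an element of $G$ does not change $F_i$, so by Lemma~\ref{lem: BG}(iv) we may assume that $G_{D_i}\le G_D$. Every limit point of the sets $F_i$ lies in $D\cap N\subset F$.

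Conversely, let $x\in F\cap\Int(D)$; such points are dense in $F$. In normal coordinates at $x$ the group $G_D$ acts linearly, and near $x$ the manifolds $D$ and $D_i$, for large $i$, are graphs over $T_xD$. The point $x_i\in D_i$ over the origin is fixed by $G_{D_i}$, and $x_i\to x$. Thus $F$ is the Hausdorff limit of the $F_i$, so it is connected and lies in $N$. From $T_{x_i}N\subset T_{x_i}D_i$ we get $T_xN\subset(T_xD)^{G_D}=T_xF$, and hence $\dim F=3$. By Lemma~\ref{lem: BG}(iv) we conclude that $F_i\to F$ in $\X(M)$, and in particular $D\in A$.

So $A$ is closed and $D\mapsto D^{G_D}$ is continuous on $A$. Assign to $D$ the center of $D^{G_D}$ given by Lemma~\ref{lem: Gauss}. It lies in $\Int(D)$ by Lemma~\ref{lem: BG}(i). This map is constant on $G$-orbits and takes values in $M^G$, so it is equivariant.
\end{proof}

\begin{lem}\label{lem: nbhd}
Every $G$-equivariant center $\cf$ on $A$ extends to a $G$-equivariant center on a neighborhood of $A$ in $\X(M)$.
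\end{lem}
\begin{proof}
Dimension is locally constant on $\X(M)$, so we may consider only submanifolds of one dimension $k$. The map $D\mapsto T_{\cf(D)}D$ is a $G$-map from $A$ to the Grassmann bundle of $k$-planes tangent to $M$. For compact $G$, a $G$-map from a closed invariant subset of a metrizable $G$-space to a smooth $G$-manifold extends equivariantly to a neighborhood~\cite{Mur83}. Write the extension as $D\mapsto\Pi(D)\subset T_{y(D)}M$.

Consider the vectors $v\perp\Pi(D)$ with $\exp_{y(D)}(v)\in D$. For $D\in A$ the solution $v=0$ is a transverse intersection at an interior point. By the implicit function theorem, near every point of $A$ there is a unique shortest solution $v(D)$, it depends continuously on $D$, and $\exp_{y(D)}(v(D))\in\Int(D)$. The largest open set on which these properties hold is $G$-invariant, and $\exp_{y(D)}(v(D))$ is the required extension.
\end{proof}

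\begin{proof}[Proof of Theorem~\ref{thm: balls}]
By the last two lemmas there is a $G$-equivariant center on a closed invariant neighborhood $A'$ of $A$, which we may take disjoint from $Z$. Apply $(*)$ with the center prescribed on $A'\cup Z$. The space in the theorem is covered by two relatively open sets, the complement of $A$ and the interior of $A'$. We now have $G$-equivariant centers on both, and they agree on the overlap.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: semifree}]
Necessity is Lemma~\ref{lem: necessity}. For sufficiency we may assume that $k\ge 4$, by Lemma~\ref{lem: BG}(ii) and $(*)$. Note that $M^g=M^G$ for all $g\neq 1$. If $\kappa(M,G)=4$, then $k=4$ and $G$ has no involution, so Lemma~\ref{lem: BG}(iii) and $(*)$ give a center. If $\kappa(M,G)=\infty$, then for every disk $D$ either $G_D$ is trivial, or $D^{G_D}=D^g\subset M^G$ for some $g\in G_D$ of prime order. By Lemma~\ref{lem: Smith} all disks are then covered by Theorem~\ref{thm: balls}.
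\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: acyclic}]
Compact acyclic manifolds of dimension $\le 2$ are disks, so for $\dim M\le 3$ we apply Theorem~\ref{thm: balls} with trivial $G$. If $\dim M\ge 4$, then $\R^4$ embeds in $M$, and the manifolds $F_\rho$ of Proposition~\ref{prop: family} have no center.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: S4}]
Take the hypersurface $S\subset S^5$ of Section~\ref{sec: family} for $m=1$, with the induced metric, and let $r$ generate $O(1)$. The fixed point set of $r$ in the $4$-disk $S_z$ is $\Sigma$ minus a ball about $z$, which is not simply connected. So (b) fails for $\langle r\rangle$, while (a) holds by Corollary~\ref{cor: semifree}. If $\cf$ were an $\langle r,\sigma\rangle$-equivariant center, then $f(\rho)=\cf(S_{\rho e})$ would contradict Lemma~\ref{lem: no map}.
\end{proof}

\begin{rmk}
The disks $S_z$ with $G=\langle r,\sigma\rangle$ show that $M^G$ cannot be replaced by $M^{G_D}$ in Theorem~\ref{thm: balls}. The manifolds $F_\rho$ show that $4$-dimensional components of $M^G$ cannot be allowed, even for trivial $G$.
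\end{rmk}

\section{Proof of Theorem~\ref{thm: types}}\label{sec: types}

By Whitehead's theorem there are $m\ge 1$ and a cellular map $\alpha\co\partial\Delta\to K$, where $\Delta$ is the $m$-simplex, that is not homotopic to a constant. Let $Y$ be the mapping cylinder of the map $\partial\Delta\times K\to K$ given by $(b,x)\mapsto\alpha(b)$. Thus $Y\simeq K$.

Let $G$ be the product of $m+1$ copies of the symmetric group on three letters. It acts on the join $B\subset\R^{3(m+1)}$ of $m+1$ three-point sets by permuting coordinates. Every $m$-simplex of $B$ is canonically identified with $\Delta$, and we regard $\Delta$ as one of them. The stabilizer of $b\in\Delta$ has the full symmetric group as its $i$th factor if the $i$th barycentric coordinate of $b$ is zero, and a group of order two otherwise. Hence $B^{G_b}$ is the smallest face $\tau_b$ of $\Delta$ containing $b$.

Let $B_0$ be the $(m-1)$-skeleton of $B$. For each $m$-simplex $\Delta'$ of $B$ attach a copy of $Y$ to $B_0\times K$ along $\partial\Delta'\times K$. The group $G$ acts on the result, trivially on $K$ and permuting the copies of $Y$. Adding free orbits of edges, we get a connected finite $G$-complex $W$ with
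\[
W^{G_b}=\tau_b\times K\ \text{ for $b\in\partial\Delta$},\qquad W^{G_b}=Y\ \text{ for $b\in\Int(\Delta)$}.
\]
Take a simplicial model of $W$, embed it in the permutation representation $V$ on its vertices, and let $W'$ be a smoothed invariant regular neighborhood. Then $W'$ is a compact connected smooth domain, $G$-homotopy equivalent to $W$. The submanifold $D_b=W'\times\{b\}$ of $V\times\R^{3(m+1)}$ has stabilizer $G_b$, and its $G_b$-fixed point set is homotopy equivalent to $K$ for every $b\in\Delta$.

A $G$-equivariant center on these submanifolds, followed by the equivalence $W'\to W$, would give a map $h\co\Delta\to Y$ that sends every proper face $\tau$ to $\tau\times K$. The first component $\beta\co\partial\Delta\to\partial\Delta$ of $h|_{\partial\Delta}$ preserves all faces, so it is homotopic to the identity. Composing $h$ with the retraction of $Y$ onto the base of the cylinder extends $\alpha\beta$ over $\Delta$. This contradicts the choice of $\alpha$. \qed

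\appendix
\section{Representations with small fixed subspaces}

\begin{lem}\label{lem: simple}
Let $H$ be a nonabelian finite simple group, or a compact connected simple Lie group with trivial center. Let $V$ be an orthogonal representation of $H$ with $V^H=0$ and $\dim V^g\le 4$ for all $g\neq 1$. Then $V^L=0$ for some proper closed subgroup $L$.
\end{lem}
\begin{proof}
Suppose that every proper closed subgroup fixes a nonzero vector. The group $H$ contains an involution (by the Feit--Thompson theorem if $H$ is finite), and hence two distinct involutions $s$, $t$. The closed subgroup they generate is solvable, so it is proper. Thus $V^s\cap V^t\neq 0$ and $\dim(V^s+V^t)\le 7$. The element $st\neq 1$ fixes both $V^s\cap V^t$ and $(V^s+V^t)^\perp$, so the latter has dimension at most $3$. Therefore $0<\dim V\le 10$.

Let $H$ be finite. By~\cite{HM01}, the nonabelian simple groups with a nontrivial complex representation of degree at most $10$ are
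\begin{gather*}
A_n\ (5\le n\le 11),\qquad L_2(q)\ (q=7,8,11,13,17,19),\\
U_3(3),\quad U_4(2),\quad U_5(2),\quad Sp_6(2),\quad M_{11}.
\end{gather*}
By Frobenius reciprocity, $V\otimes\mathbb C$ contains a nontrivial constituent of every transitive permutation representation of degree $d>1$. For a $2$-transitive action this constituent has degree $d-1$. The permutation characters used below are listed in~\cite{Atlas}.
\begin{itemize}
\item The groups $L_2(q)$ with $q\ge 11$, $M_{11}$, $A_7$, $U_3(3)$, $Sp_6(2)$ act $2$-transitively on $q+1$, $12$, $15$, $28$, $28$ points, respectively. So $\dim V\ge 11$.
\item $A_6$ acts $2$-transitively on $6$ and on $10$ points, and $L_2(7)$ on $7$ and on $8$ points. So $\dim V\ge 13$.
\item $U_4(2)$ and $U_5(2)$ have transitive permutation characters with constituents of degrees $1+15+24$ and $1+44+120$. So $\dim V\ge 15$.
\item $L_2(8)$ acts $2$-transitively on $9$ points, with a transitive cyclic subgroup. This subgroup fixes no nonzero vector in the constituent of degree $8$. So $V\otimes\mathbb C$ has another nontrivial constituent, of degree at least $7$, and $\dim V\ge 15$.
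\item In $A_n$ with $n\ge 8$, a $3$-cycle fixes a subspace of dimension $n-3\ge 5$ in the constituent of degree $n-1$.
\item $A_5$ acts $2$-transitively on $5$ and on $6$ points. An involution fixes subspaces of dimensions $2$ and $3$ in the two constituents, so its fixed subspace in $V$ has dimension at least $5$.
\end{itemize}
Each case is a contradiction.

Let $H$ be connected. By the Weyl dimension formula, the nontrivial irreducible real representations of dimension at most $10$ of the groups in question are: those of $SO(3)$ on harmonic polynomials of degrees $1$ to $4$; the adjoint representations of $PSU(3)$ and $SO(5)$; and the standard representations of $SO(5)$, $SO(7)$, $SO(9)$ and $G_2$. For $SO(3)$ the icosahedral subgroup fixes no nonzero vector, because its first nonconstant harmonic invariant has degree $6$. In the other cases take the normalizer of a maximal torus. The torus fixes either its Lie algebra, where the Weyl group has no invariant vector, or a line, which some element of the Weyl group reverses. So again a proper closed subgroup fixes no nonzero vector.
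\end{proof}

\begin{thebibliography}{AKMR18}

\bibitem[AKMR18]{AKMR}
D.~Auckly, H.~J. Kim, P.~Melvin, and D.~Ruberman, \emph{Equivariant hyperbolization of $3$-manifolds via homology cobordisms}, arXiv:1804.03777.

\bibitem[BG20]{BG20}
I.~Belegradek and M.~Ghomi, \emph{Centers of disks in Riemannian manifolds}, Pacific J. Math. \textbf{304} (2020), 401--418; arXiv:1706.08135.

\bibitem[BG23]{BG23}
I.~Belegradek and M.~Ghomi, \emph{Point selections from Jordan domains in Riemannian surfaces}, arXiv:2308.03697.

\bibitem[BP92]{BP92}
R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem[Bre72]{Bre72}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Bro60]{Bro60}
M.~Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem[CCN+85]{Atlas}
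J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Dol63]{Dol63}
A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem[HM01]{HM01}
G.~Hiss and G.~Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. \textbf{4} (2001), 22--63; corrigenda, ibid. \textbf{5} (2002), 95--126.

\bibitem[Kar77]{Kar77}
H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem[KS92]{KS92}
S.~Kwasik and R.~Schultz, \emph{Icosahedral group actions on $\mathbf R^3$}, Invent. Math. \textbf{108} (1992), 385--402.

\bibitem[Maz61]{Maz61}
B.~Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of Math. (2) \textbf{73} (1961), 221--228.

\bibitem[Mur83]{Mur83}
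M.~Murayama, \emph{On $G$-ANR's and their $G$-homotopy types}, Osaka J. Math. \textbf{20} (1983), 479--512.

\bibitem[Mye93]{Mye93}
R.~Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem[Pix76]{Pix76}
C.~P. Pixley, \emph{Continuously choosing a retraction of a separable metric space onto each of its arcs}, Illinois J. Math. \textbf{20} (1976), 22--29.

\bibitem[RS98]{RS98}
D.~Repov\v{s} and P.~V. Semenov, \emph{Continuous selections of multivalued mappings}, Kluwer, 1998.

\bibitem[Thu82]{Thu82}
W.~P. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\end{thebibliography}
\end{document}
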